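# Higher products of cochains in a polyhedral complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazarnovskii defined a product of cochains on an arbitrary polyhedral complex, depending on a generic linear functional, and showed that it induces the cup product. This product is not associative in general. We extend it to an $A_\infty$-algebra given by one closed formula with coefficients $0,\pm1$, with no choices beyond the functional. We determine the exact discriminant of this structure and lift the wall-crossing and subdivision theorems to all arities. The key step is that, for a generic functional, every face of a monotone path polytope is a product of monotone path polytopes. We also construct, for every polytope, an involution of the kind sought by Arkhipov and Poliakova, and we disprove their conjecture on short polytopes.

## 1. Introduction

Let $X$ be a finite complex of convex polytopes in a finite-dimensional real vector space $V$. Let $S\neq0$ be an associative ring with unit. Orient all cells, the vertices positively. For $\xi\in V^*$, let $P^\xi$ be the face of the polytope $P$ on which $\xi$ is maximal.

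### Known results

For generic $v\in V^*$, Kazarnovskii [K] defines a product on $C^*(X;S)$ by
$$(a\smile_v b)(P)=\sum \operatorname{sgn}(F,G)\,a(F)\,b(G).\tag{1.1}$$
The sum is over pairs of faces with $\dim F+\dim G=\dim P$ such that $F\subset P^\xi$ and $G\subset P^{\xi+v}$ for some $\xi$. The sign compares the product orientation of $F$ and $G$ with that of $P$. His three main theorems concern cocycles.

* **(K1)** Their product is constant on the chambers of a hyperplane arrangement.
* **(K2)** Across a wall it changes by an explicit coboundary.
* **(K3)** It commutes with simplicial subdivision up to a coboundary, and so induces the cup product.

Formula (1.1) is a version of the fan displacement rule [FS]. It was later realized by cellular approximations of the diagonal [MTTV, LA], which have been studied in detail for associahedra and permutahedra [MTTV, DLPS].

These products are usually not associative. Arkhipov and Poliakova [AP] ask what higher structure they belong to, and report that Loday studied this question for associahedra. The existence of *some* $A_\infty$-extension follows from acyclic carriers, with a choice for each cell and each arity. See [MM] for related inductive constructions.

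To my knowledge, closed formulas were available only in special cases. For simplices and cubes no higher operations are needed. Minnich and Umble [MU] treated polygons. Arkhipov and Poliakova proposed a formula modulo 2, conjectured that it works for "short" polytopes, and verified this for simplices, polygons and products of these. Associahedra are not short in general.

### New results

Let $V_P$ be the direction space of a polytope $P$. Write $|P|=\dim P-1$, and $|c|=\deg c-1$ for a cochain $c$. Suppose that $v$ is nonconstant on every edge, so that $P^\pm:=P^{\pm v}$ are vertices. For $\dim P\ge1$ put $W_P=V_P\cap\ker v$. This space has dimension $|P|$.

As $t$ increases from $-\infty$ to $\infty$, the face $P^{\xi+tv}$ runs through a sequence
$$P^-=x_0,\ G_1,\ x_1,\ \dots,\ G_k,\ x_k=P^+ .\tag{1.2}$$
Each $G_j$ has positive dimension, occurs at a single time, and satisfies $G_j^-=x_{j-1}$ and $G_j^+=x_j$. We call $G=(G_1,\dots,G_k)$ the *string* of $\xi$ in $P$. These are the coherent cellular strings of [BS, BKS].

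Call $v$ *transverse* for $X$ if it is nonconstant on edges and the sum $W_{G_1}+\dots+W_{G_k}$ is direct for every string of every cell. Let $\mathcal D\subset V^*$ be the set of non-transverse functionals.

**Theorem 1.** *For every $X$, the set $\mathcal D$ is contained in an algebraic hypersurface.*

The cells themselves need not be generic in any sense.

A tuple $(F_1,\dots,F_r)$ with $r\ge1$ is *aligned in $P$* if
$$F_i=P^{\xi+t_iv}\qquad\text{for some }\xi\in V^*\text{ and }t_1<\dots<t_r .$$
Thus a line of direction $v$ meets the relatively open normal cones of the $F_i$ in order. We call $\xi$ a *witness*. Following [AP], the *excess* of the tuple is $|P|-\sum|F_i|$. An aligned tuple of excess 1 is *rigid*.

We regard orientations as top exterior vectors up to positive factors. If $\dim F\geq 1$ and $o_F$ is the orientation of $F$, orient $W_F$ by $\omega_F$, where
$$o_F=\omega_F\wedge e_F,\qquad e_F\in V_F,\quad v(e_F)=1 .$$
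For an edge, $\omega_F=\pm1$. The sign $\varepsilon=\pm1$ of a rigid tuple containing no vertex is defined by
$$\nu\wedge\omega_{F_1}\wedge\dots\wedge\omega_{F_r}=\varepsilon\,\omega_P,\qquad \nu\in W_P,\quad \xi(\nu)>0.\tag{1.3}$$
Lemma 3.1 shows that this is well defined for transverse $v$, and that rigid tuples with $r\ge3$ contain no vertex.

**Theorem 2.** *Let $v$ be transverse. Put $m_1=d$, $m_2(a,b)=(-1)^{|a|}a\smile_vb$, and for $r\ge3$*
$$m_r(c_1,\dots,c_r)(P)=\sum_{(F_1,\dots,F_r)\text{ rigid in }P}\varepsilon\; c_1(F_1)\cdots c_r(F_r).\tag{1.4}$$

*(a) These operations make $C^*(X;S)$ a strictly unital $A_\infty$-algebra $A_v(X)$. That is, $1$ is a unit for $\smile_v$, each $m_r$ with $r\neq2$ vanishes when an argument is $1$, and for all $n\geq 1$*
$$\sum_{i,j}(-1)^{|c_1|+\dots+|c_i|}\,m_{n-j+1}\big(c_1,\dots,c_i,m_j(c_{i+1},\dots,c_{i+j}),\dots,c_n\big)=0 .$$

*(b) The product $\smile_v$ is associative if and only if $m_r=0$ for all $r\ge3$.*

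For a polygon, (1.4) is the sum over subsequences of one increasing boundary path from $P^-$ to $P^+$, minus the same sum for the other path. This is the formula of [MU]. By (b), $\smile_v$ is not associative if $X$ contains a polygon with five or more sides. The theorem applies to the diagonals of [MTTV, LA], since the open chambers defining them contain transverse functionals.

The next three theorems extend (K1), (K2) and (K3) to all cochains and all arities.

**Theorem 3.** *The set $\mathcal D$ is closed. A functional $v_0$ lies outside $\mathcal D$ if and only if the operations of $A_v(X)$ are the same for all transverse $v$ near $v_0$. Already in dimension 4, $\mathcal D$ need not be contained in a finite union of hyperplanes.*

**Theorem 4.** *For any transverse $u$ and $v$, the identity extends to an $A_\infty$-isomorphism $A_v(X)\to A_u(X)$, given by the recursion (5.1).*

**Theorem 5.** *Let $X$ subdivide $Y$, and let $v$ be transverse for both. The dual $\operatorname{res}$ of the subdivision chain map extends to an $A_\infty$-quasi-isomorphism $A_v(X)\to A_v(Y)$. For regular subdivisions it is given by the closed formula (5.2). In particular, $A_v(Y)$ is $A_\infty$-quasi-isomorphic to the simplicial cochain algebra of any triangulation of $Y$.*

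Arkhipov and Poliakova ask for more than an $A_\infty$-structure. They want an involution over $\mathbb F_2[[q]]$ whose linear term in $q$ is such a structure. Treat the cells as noncommuting variables, and define a $\mathbb Z[[q]]$-algebra endomorphism of $\mathbb Z\langle F:F\in X\rangle[[q]]$ by
$$I_q(P)=\sum_{(F_1,\dots,F_r)\text{ aligned in }P}q^{\,|P|-\sum|F_i|}\,F_1\cdots F_r .\tag{1.5}$$

**Theorem 6.** *(a) For transverse $v$ we have $I_{-q}\circ I_q=\mathrm{id}$. Modulo 2, $I_q$ is an involution with $I_0=\mathrm{id}$, and its linear term in $q$ is dual to the operations $m_r$.*

*(b) The conjecture of [AP] that the operad of every short polytope is Koszul and self-dual (see also [Po, Conjecture 2.6]) fails for a pyramid over the 3-cube.*

I do not claim that these structures are compatible with the operadic compositions of the associahedra.

**Sources of the ideas.** Modelling paths in a cell by a polytope goes back to Adams and Baues [Ad, Ba], and to [BKS] for general polytopes. Kapranov, Kontsevich and Soibelman [KKS] derive homotopy algebras from the factorization of faces of secondary polytopes of generic configurations. Step 1 of §3 follows their pattern. The faces of monotone path polytopes are described in [MMW] for a special class of pairs $(P,v)$. Lemma 2.1 is a linear relative of Mather's theorem on generic projections [Ma].

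## 2. Transversality

Let $\dim P\ge1$, let $v$ be nonconstant on edges, and put $P_h=P\cap\{v=h\}$. The *monotone path polytope* is the Minkowski integral $\Sigma(P)=\int P_h\,dh$, taken without a normalizing factor. We use the following standard facts [BS, BKS]. They reflect the identity $(P_h)^\xi=(G_j)_h$ for $h\in v(G_j)$, where $G$ is the string of $\xi$.

**(S1)** $\Sigma(P)$ is a polytope with direction space $W_P$. The string $G$ of $\xi$ depends only on $\xi|_{W_P}$, and
$$\Sigma(P)^\xi=\Sigma(G_1)+\dots+\Sigma(G_k).$$
This labels the nonempty faces of $\Sigma(P)$ bijectively by strings.

**(S2)** The face $(\Sigma(P)^\xi)^\eta$ is labelled by the concatenation of the strings of $\eta$ in $G_1,\dots,G_k$.

If the $W_{G_j}$ are independent, the restrictions $\eta|_{W_{G_j}}$ can be prescribed independently. This gives a third fact.

**(S3)** If the $W_{G_j}$ are independent, the face labelled by $G$ is the product $\prod\Sigma(G_j)$. Its codimension is $\operatorname{codim}G=|P|-\sum|G_j|$. Its faces are labelled by *all* concatenations of strings of $G_1,\dots,G_k$.

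A *facet string* is a string that labels a facet of $\Sigma(P)$.

**Lemma 2.1.** *Fix subspaces $L_1,\dots,L_k\subset V$ and functionals $\lambda_j\in L_j^*$. Let $B$ be the set of $v\in V^*$ such that*

1. *there are $\xi\in V^*$ and pairwise distinct $t_j\in\mathbb R$ with $(\xi+t_jv)|_{L_j}=\lambda_j$ for all $j$, and*
2. *the spaces $L_j\cap\ker v$ are not independent.*

*Then $B$ is contained in an algebraic hypersurface.*

*Proof.* The set $B$ is semialgebraic by the Tarski–Seidenberg theorem, so it suffices to show that its interior is empty. Suppose it is not. We can choose $\xi$ and the $t_j$ as semialgebraic functions of $v$, and a semialgebraic function on an open set is $C^1$ on a dense open subset [vdD, Chapters 6–7]. So on some nonempty open subset of $B$ there are $C^1$ functions with
$$\big(\xi(v)+t_j(v)\,v\big)(w)=\lambda_j(w)\qquad(w\in L_j).$$
Fix a point $v$ of this subset, and let $J:V^*\to V^*$ be the derivative of $\xi$ there. Differentiating in a direction $\zeta\in V^*$, with $w$ fixed, gives
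$$(J\zeta)(w)+dt_j(\zeta)\,v(w)+t_j\,\zeta(w)=0.\tag{2.1}$$
For $w\in L_j\cap\ker v$ this says $J^*w=-t_jw$. So the spaces $L_j\cap\ker v$ lie in eigenspaces of $J^*$ with distinct eigenvalues. They are therefore independent, a contradiction. ∎

**Proof of Theorem 1.** Apply the lemma with $L_j=V_{G_j}$ and $\lambda_j=0$ to each of the finitely many sequences of distinct cells. Then add the hyperplanes orthogonal to the edges. ∎

## 3. The $A_\infty$-structure

In this section $v$ is transverse.

**Lemma 3.1.** *Every aligned tuple in $P$ other than $(P)$ has positive excess. The rigid tuples are:*

1. *$(P^-,P)$ and $(P,P^+)$, which coincide if $P$ is a vertex;*
2. *$(P^-)$ and $(P^+)$, if $P$ is an edge;*
3. *the nonempty tuples obtained from a facet string by deleting some edges, possibly none.*

*In case 3 the tuple determines the facet string.*

*Proof.* If $P$ is a vertex, the aligned $r$-tuple is $(P,\dots,P)$, of excess $r-1$. Otherwise let $G$ be the string of a witness $\xi$. The members of the tuple of positive dimension form a subsequence of $G$. By (S3),
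$$\text{excess}=\operatorname{codim}G+\sum_{G_j\text{ omitted}}|G_j|+\#\{i:F_i\text{ is a vertex}\}.\tag{3.1}$$
All three terms are nonnegative, and the first vanishes only for $G=(P)$. This gives the positivity statement and the list.

In case 3 the facet has direction space $\bigoplus W_{F_i}$. So the tuple determines $\xi|_{W_P}$ up to a nonzero factor. Take $h$ in the interior of $v(F_1)$. Then $\xi$ is nonconstant on $P_h$ and maximal on $(F_1)_h$, so the factor must be positive. ∎

### Proof of Theorem 2(a)

Let $T=T(X,v)$ be the free graded ring on symbols $[F]$ of degree $|F|$, one for each cell. Put
$$\langle F\rangle=\omega_F+[F]\quad\text{for an edge},\qquad \langle F\rangle=[F]\quad\text{if }\dim F\ge2 .$$
The elements $\langle F\rangle$ and the vertex symbols also generate $T$ freely. Let $R$ be the subring generated by the $\langle F\rangle$. Boundaries are oriented with the outward vector first.

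*Step 1: a differential on $R$.* Define $\iota:C_*(\Sigma(P))\to R$ by sending the face labelled by $G$, oriented by $\omega_{G_1}\wedge\dots\wedge\omega_{G_k}$, to $\langle G_1\rangle\cdots\langle G_k\rangle$. Let $\partial$ be the derivation of $R$ of degree $-1$ with
$$\partial\langle P\rangle=\iota(\partial\Sigma(P))=\sum_{G\text{ facet string}}\varepsilon(G)\,\langle G_1\rangle\cdots\langle G_k\rangle .$$
By (S3) and the Leibniz rule for the boundary of a product, $\iota$ commutes with $\partial$ on every face. Hence $\partial^2\langle P\rangle=\iota(\partial^2\Sigma(P))=0$.

*Step 2: adding the vertices.* Define a derivation $D$ of $T$ of degree $-1$ by
$$D[x]=-[x]^2\quad(x\text{ a vertex}),\qquad D\langle P\rangle=\partial\langle P\rangle-[P^-]\langle P\rangle+(-1)^{|P|}\langle P\rangle[P^+].$$
Say that a sequence $G_1,\dots,G_k$, or the monomial $\langle G_1\rangle\cdots\langle G_k\rangle$, *links $x$ to $y$* if $G_1^-=x$, $G_j^+=G_{j+1}^-$ and $G_k^+=y$. Let $f$ be a combination of such monomials of degree $n$. The terms at intermediate vertices cancel, so
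$$Df=\partial f-[x]f+(-1)^nf[y].\tag{3.2}$$
Take $f=\langle P\rangle$, $x=P^-$ and $y=P^+$. Then (3.2) applies to both $f$ and $\partial f$, and gives
$$\begin{aligned}
D(\partial f)&=-[x]\,\partial f-(-1)^n(\partial f)[y],\\
D(-[x]f)&=[x]\,\partial f+(-1)^n[x]f[y],\\
D\big((-1)^nf[y]\big)&=(-1)^n(\partial f)[y]-(-1)^n[x]f[y].
\end{aligned}$$
The sum is zero. Also $D^2[x]=[x]^3-[x]^3=0$. Since $D^2$ is a derivation, $D^2=0$.

*Step 3: expansion.* Expand $D[P]$ in the symbols $[F]$. A constant term could occur only in degree 0, that is, for $\dim P=2$. In that case the two endpoints of $\Sigma(P)$ contribute $1$ and $-1$. So Lemma 3.1 gives
$$D[P]=\sum_{(F_1,\dots,F_r)\text{ rigid in }P}\varepsilon\,[F_1]\cdots[F_r].\tag{3.3}$$
In case 1 of the lemma the signs are $-1$ and $(-1)^{|P|}$. In case 2 they are $-\omega_P$ and $\omega_P$. In case 3 the sign is (1.3), because deleting an edge $e$ multiplies both the coefficient and the sign (1.3) by $\omega_e$.

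Define $m_r$ for all $r\ge1$ by (1.4) with these signs. The $A_\infty$-relations then follow from $D^2[P]=0$ on replacing each word $[F_1]\cdots[F_n]$ by $c_1(F_1)\cdots c_n(F_n)$.

*Step 4: identifying $m_1$ and $m_2$.* The rigid 1-tuples are the facets $F$ of $P$. For $\dim P\ge2$, wedging (1.3) on the right with $e_F$ gives $\nu\wedge o_F=\varepsilon\,o_P$, and $\nu$ points out of $P$ along $F$. For an edge, case 2 gives the incidence numbers directly. So $m_1=d$.

Let $(F,G)$ occur in (1.1). The aligned pair $(P^\xi,P^{\xi+v})$ has positive excess, so its dimensions add up to at most $\dim P$. Hence it equals $(F,G)$, which is therefore rigid. Conversely, every rigid pair occurs in (1.1), as one sees by translating and rescaling its witness.

For a rigid pair without vertices take $\nu=e_F-e_G$. Then $\xi(\nu)=t_2-t_1>0$, and
$$o_F\wedge o_G=\omega_F\wedge\nu\wedge\omega_G\wedge e_G=(-1)^{|F|}\varepsilon\,o_P .$$
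So $\varepsilon=(-1)^{|F|}\operatorname{sgn}(F,G)$. The signs in case 1 satisfy this too. Hence $m_2(a,b)=(-1)^{|a|}a\smile_vb$.

Finally, vertices occur only in cases 1 and 2 of the lemma, which gives strict unitality. ∎

### Proof of Theorem 2(b)

If $m_3=0$, the relation with $n=3$ is associativity. Conversely, assume that $\smile_v$ is associative. By Lemma 3.1 it suffices to show that every facet string has length at most 2.

Write $1_F$ for the indicator cochain of $F$. For a vertex $x$, left multiplication by $1_x$ keeps the values on cells with $P^-=x$ and kills the others. Right multiplication does the same for $P^+=x$.

Let $(F,G)$ be rigid in $P$ and without vertices, so that $(1_F\smile_v1_G)(P)=\pm1$. Inserting a factor $1_x$ in each of the three positions and using associativity gives $F^-=P^-$, $F^+=G^-$ and $G^+=P^+$. No edge can then have been deleted, so:

$(*)$ *Every rigid pair without vertices is a facet string.*

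Hence a facet string with at most two members of dimension $\ge2$ has length at most 2. Otherwise we could delete edges to get a pair violating $(*)$. This settles $\dim P=2$. It also gives every cell of higher dimension at least one facet string of length at most 2. Indeed, the string of an outer normal to a facet $F$ of $P$ contains $F$, so by (S3) it is a facet string whose other members are edges.

Now use induction on $\dim P\ge3$. Let $\Phi$ and $\Phi'$ be facets of $\Sigma(P)$ sharing a ridge $K$, and suppose that $\Phi$ has length at most 2. By (S3) and induction, $K$ has length at most 3. By (S2), $\Phi'$ is no longer than $K$.

If $K=(E_1,E_2,E_3)$, then $\Phi$ has length 2. By $(*)$ and (S3), the value on $P$ of
$$(1_{E_1}\smile_v1_{E_2})\smile_v1_{E_3}-1_{E_1}\smile_v(1_{E_2}\smile_v1_{E_3})$$
is a sum of terms $\pm1$, one for each facet of length 2 containing $K$. The sum vanishes and $\Phi$ contributes to it, so $\Phi'$ has length 2.

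Thus $\Phi'$ has length at most 2 in all cases. The facets of a polytope are connected through ridges, which finishes the proof. ∎

## 4. The discriminant

We prove Theorem 3. We write $W_F(v)$ and $\Sigma_v(P)$ to show the dependence on $v$.

Both directions use the following construction. Let $v_0$ be nonconstant on edges. Suppose that $W_{G_1}(v_0),\dots,W_{G_k}(v_0)$ are independent and annihilated by $\xi_0$. Near $v_0$ these spaces vary smoothly and stay independent. So there are smooth functions $\xi(v)$ and $t_j(v)$ with $\xi(v_0)=\xi_0$ such that
$$\eta_j(v):=\xi(v)+t_j(v)\,v\quad\text{is constant on }G_j .\tag{4.1}$$

**Transversality implies local constancy.** Let $v_0$ be transverse, and let $G$ be the $v_0$-string of $\xi_0$ in $P$. For $v$ near $v_0$ we have $P^{\eta_j(v)}\subset P^{\eta_j(v_0)}=G_j$, with equality by (4.1). The $G_j$ still link $P^-$ to $P^+$. So $G$ is the $v$-string of $\xi(v)$, and its spaces $W_{G_j}(v)$ are independent.

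We show by induction on $\dim P$ that there are no other $v$-strings. This is clear for $\dim P\le2$. In general, each $v_0$-facet string labels a facet of $\Sigma_v(P)$. By (S3) and induction, the faces of this facet have the same labels for $v$ as for $v_0$. So each of its ridges lies in a second facet of the same kind. By connectivity through ridges, these are all the facets of $\Sigma_v(P)$.

Hence $v$ is transverse and has the same strings and rigid tuples as $v_0$. The signs (1.3) agree by continuity. In particular, $\mathcal D$ is closed.

**Local constancy implies transversality.** Suppose the operations agree for all transverse $v$ near $v_0$. Such $v$ are dense by Theorem 1. The product determines the direction of every edge, so $v_0$ is nonconstant on edges. The operations also determine the facet strings, which are the rigid tuples without vertices that link $P^-$ to $P^+$. Fix $P$ with $\dim P\ge2$, and let $\mathcal G$ be this common set of facet strings.

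The polytope $\Sigma_v(F)$ is the convex hull of the points
$$\sum_{e\in\gamma}v(e^+-e^-)\,\frac{e^++e^-}{2},$$
where $\gamma$ runs over the increasing edge paths from $F^-$ to $F^+$. So it varies continuously near $v_0$, with constant dimension. Passing to the limit, we see that the relative boundary of $\Sigma_{v_0}(P)$ is covered by the polytopes
$$Q_G=\sum_j\Sigma_{v_0}(G_j)\subset\Sigma_{v_0}(P),\qquad G\in\mathcal G .$$
Each has dimension at most $\sum|G_j|=|P|-1$.

Let $H=(H_1,\dots,H_n)$ be a facet string for $v_0$, with $H_l=P^{\xi_0+\tau_lv_0}$. Some $Q_G$ meets this facet in dimension $|P|-1$, and is therefore contained in it. It follows that the $W_{G_j}(v_0)$ are independent and annihilated by $\xi_0$. Since $\xi_0$ is maximal on all of $Q_G$, the slices satisfy $(G_j)_h\subset(P_h)^{\xi_0}$. So each $G_j$ lies in some $H_l$. The intervals $v_0(G_j)$ cover $v_0(P)$, so each $H_l$ contains some $G_j$.

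Apply (4.1) to $G$ and $\xi_0$. If $G_j\subset H_l$, then $t_j(v_0)=\tau_l$. For transverse $v$ near $v_0$, $G$ is a facet string, so it is the string of $\xi(v)$ or of $-\xi(v)$. The second case cannot occur arbitrarily close to $v_0$. If it did, $\eta_j(v_0)$ would attain both its maximum and its minimum over $P$ on $G_j$, although it is nonconstant on $P$. By density,
$$G_j\subset P^{\eta_j(v)}\qquad\text{for all }v\text{ near }v_0 .$$

Let $G_j\subset H_l$, $y\in G_j$ and $x\in H_l$. The function $v\mapsto\eta_j(v)(y-x)$ is nonnegative and vanishes at $v_0$, so its derivative vanishes there. The vectors $y-x$ span $V_{H_l}$. Hence (2.1) holds at $v_0$ for all $w\in V_{H_l}$, with $t_j=\tau_l$. So $W_{H_l}(v_0)$ lies in the $(-\tau_l)$-eigenspace of $J^*$, and these spaces are independent.

This proves independence for all facet strings of all cells. By (S2) and induction on dimension it holds for all strings. So $v_0$ is transverse.

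**A curved wall.** Let $\Delta\subset\mathbb R^2$ be a triangle. Put $\Delta_i=\{(a,ia):a\in\Delta\}\subset\mathbb R^4$ and $P=\Delta_0+\Delta_1+\Delta_2$. Take $v=(\varphi,c\varphi)$ and $\xi=(0,\varphi)$, where $0\ne\varphi\in(\mathbb R^2)^*$ and $c>0$.

The functional $\xi+tv$ vanishes on $\Delta_i$ at time $t=-i/(1+ci)$, and these three times are distinct. If $v$ were transverse, the string of $\xi$ would label a proper face of dimension at least 3 of the 3-polytope $\Sigma(P)$. So every such $v$ lies in $\mathcal D$. These $v$ form an open piece of a nondegenerate quadric cone, which no finite union of hyperplanes contains. ∎

## 5. Changing the functional and the complex

Let $\widehat T(X,v)$ be the degreewise completion of $T(X,v)$ by word length. A *morphism* $\phi:\widehat T(Y,u)\to\widehat T(X,v)$ is a continuous graded ring map that commutes with $D$ and sends each $[P]$ to a series without constant term.

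Replacing the words $[F_1]\cdots[F_r]$ of $\phi[P]$ by $c_1(F_1)\cdots c_r(F_r)$ defines $f_r(c_1,\dots,c_r)(P)$. The identity $D\phi=\phi D$ says that $(f_r)$ is an $A_\infty$-morphism $A_v(X)\to A_u(Y)$. We identify the linear elements of $T(X,v)$ with cellular chains.

**Lemma 5.1.** *Let $\phi$ be a morphism as above, and let $a_1,\dots,a_n\in C_*(X;\mathbb Z)$ be homogeneous. Suppose that the linear parts of the elements $\phi[P]$, $a_i$ and $Da_i$ form a basis of $C_*(X;\mathbb Z)$. Then there is a morphism $\rho$ with $\rho\phi=\mathrm{id}$ and $\rho(a_i)=0$.*

*Proof.* By the formal inverse function theorem, these elements are free topological generators of $\widehat T(X,v)$. Send them to $[P]$, $0$ and $0$ respectively. The resulting map commutes with $D$ on each of these generators. ∎

### Proof of Theorem 4

Choose $M$ with $u<v+M$ on all cells. For each cell $P$, form the prism
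$$\widehat P=\{(x,s):x\in P,\ u(x)\le s\le v(x)+M\},$$
with bottom $P'$ and top $P''$. These polytopes form a complex $\widehat X$. The functional $s$ restricts to $u$ on the bottom and to $v+M$ on the top.

By Theorem 1, $s+\zeta$ is transverse for $\widehat X$ for some arbitrarily small $\zeta\in V^*$. A shear identifies this situation with that of the functional $s$ on the prisms of $(u+\zeta,v+\zeta)$. By Theorem 3, adding $\zeta$ changes neither $A_u(X)$ nor $A_v(X)$. So we may assume that $s$ is transverse.

Orient $\widehat P$ so that its boundary is $P''-P'$ plus side faces. Apply Lemma 5.1 to the inclusion of the top, taking the $[\widehat P]$ as the $a_i$. We obtain a morphism $\rho:\widehat T(\widehat X,s)\to\widehat T(X,v)$ with $\rho[P'']=[P]$ and $\rho[\widehat P]=0$.

We now write out $\rho(D[\widehat P])=0$ using (3.3). The functional $\xi+ts$ is maximal on $(P^{\xi+tu})'$ if $t<0$, and on $(P^{\xi+tv})''$ if $t>0$. A rigid tuple of $\widehat P$ contained in $P'$ is aligned of excess 0 in $P'$, so it equals $(P')$. The same holds for $P''$. Therefore
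$$\rho[P']=[P]+\sum\varepsilon\;\rho[F_1']\cdots\rho[F_i']\,[F_{i+1}]\cdots[F_r].\tag{5.1}$$
The sum is over $1\le i<r$ and tuples with $\sum|F_l|=|P|$ such that
$$F_l=P^{\xi+t_lu}\ \ (l\le i),\qquad F_l=P^{\xi+t_lv}\ \ (l>i)$$
for some $\xi$ and $t_1<\dots<t_i<0<t_{i+1}<\dots<t_r$. The sign is (1.3), computed in $\widehat P$.

Every summand has at least two factors, so (5.1) determines $\rho[P']$ by induction on word length. Restricting $\rho$ to the bottom gives a morphism $\widehat T(X,u)\to\widehat T(X,v)$ whose linear part is the identity. It is therefore an isomorphism. ∎

The quadratic part is $f_2(a,b)(P)=\sum\varepsilon\,a(F)b(G)$. Here $\dim F+\dim G=\dim P+1$, $F=P^\xi$ and $G=P^{\xi+\kappa}$, for some $\xi$ and some $\kappa$ in the open segment $(u,v)$. For cocycles the morphism equation reads
$$a\smile_vb-a\smile_ub=(-1)^{|a|}\,d f_2(a,b).$$
This is the form taken by (K2) when all walls between $u$ and $v$ are crossed at once.

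### Proof of Theorem 5

**Regular subdivisions.** Suppose there is a function $\psi$ on the union of the cells of $Y$ that is convex and piecewise affine on each $P\in Y$ and induces the given subdivision there. The cells of $X$ in $P$ are then the sets $P_\psi^\xi$ on which $\xi-\psi$ attains its maximum over $P$.

By Theorem 3 we may perturb $v$. So we assume that $v$ separates the vertices of $X$. We also assume that it avoids the sets $B$ of Lemma 2.1 for all sequences of distinct cells $G_j\in X$, with $L_j=V_{G_j}$ and $\lambda_j$ the linear part of $\psi|_{G_j}$.

For $P\in Y$ of positive dimension, let $\widetilde P\subset V\oplus\mathbb R$ be the convex hull of the graph of $\psi|_P$. Form $\Sigma(\widetilde P)$ using the functional $(v,0)$. It projects onto $\Sigma(P)$, and its lower faces $\Sigma(\widetilde P)^{(\xi,-1)}$ project to the cells of a subdivision $\Sigma^\psi(P)$ of $\Sigma(P)$.

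By (S1) these cells are the sums $\sum\Sigma(G_j)$, where the $G_j$ are the cells of positive dimension among the $P_\psi^{\xi+tv}$, in order of increasing $t$. Each such sum is a product, by the choice of $v$. As in Step 1 of §3, we obtain a chain map $\iota$ from $C_*(\Sigma^\psi(P))$ to the ring $R$ of $X$. Define
$$\phi\langle P\rangle=\iota\big(\text{fundamental chain of }\Sigma^\psi(P)\big),\qquad \phi[x]=[x]\quad\text{for vertices }x.$$

Consider a facet $\Sigma(P)^\xi=\prod\Sigma(H_l)$. The face of $\Sigma(\widetilde P)$ above it is $\sum\Sigma(\widetilde H_l)$. The lower faces of this sum are $\sum_l\Sigma(\widetilde H_l)^{(\eta,-1)}$, and the restrictions $\eta|_{W_{H_l}}$ can be chosen independently. So $\Sigma^\psi(P)$ restricts on this facet to the product of the subdivisions $\Sigma^\psi(H_l)$. Hence $\partial\phi\langle P\rangle=\phi\,\partial\langle P\rangle$. Every monomial of $\phi\langle P\rangle$ links $P^-$ to $P^+$, so (3.2) gives $D\phi=\phi D$.

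For an edge $P$, with all edges oriented upwards, we have $\phi(1+[P])=\prod(1+[G_j])$. So $\phi[P]$ has no constant term. For other cells this holds by degree. Thus $\phi$ is a morphism. Expanding it gives, for $\dim P\ge1$,
$$f_r(c_1,\dots,c_r)(P)=\sum\pm\,c_1(F_1)\cdots c_r(F_r).\tag{5.2}$$
The sum is over the tuples $F_i=P_\psi^{\xi+t_iv}$ with $t_1<\dots<t_r$ and $\sum|F_i|=|P|$. The sign is given by $\omega_{F_1}\wedge\dots\wedge\omega_{F_r}=\pm\omega_P$. Each tuple occurs once, because $W_P=\bigoplus W_{F_i}$ and so the tuple determines $\xi|_{W_P}$. In particular $f_1=\operatorname{res}$, which is a quasi-isomorphism.

**Arbitrary subdivisions.** Choose affine functions $\ell_i$ such that every cell of $X$ is an intersection of half-spaces $\pm\ell_i\ge0$. Cutting by the hyperplanes $\ell_i=0$ gives a complex $Z$. It is a regular subdivision of both $X$ and $Y$, with $\psi=\sum|\ell_i|$. After perturbing $v$, we have morphisms $\phi_X$ and $\phi_Y$ from $\widehat T(X,v)$ and $\widehat T(Y,v)$ to $\widehat T(Z,v)$.

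The subdivision map $C_*(X;\mathbb Z)\to C_*(Z;\mathbb Z)$ is injective, and its cokernel is a bounded acyclic complex of free abelian groups. So the cokernel has a homogeneous basis of the form $\bar a_i,\partial\bar a_i$. Lift the $\bar a_i$ and apply Lemma 5.1 to obtain $\rho$ with $\rho\phi_X=\mathrm{id}$. Subdivision maps compose, so the linear part of $\rho\phi_Y$ is the subdivision map from $Y$ to $X$. This is the required morphism.

**Triangulations.** Given a triangulation $X$ of $Y$, perturb $v$ so that it is transverse for $X$ too. Then $\smile_v$ on $X$ is the usual simplicial product for the vertex order given by $v$ [K, Corollary 1]. It is associative, so the higher operations of $A_v(X)$ vanish by Theorem 2(b). This proves the last assertion. ∎

## 6. The involution and the counterexample

### Proof of Theorem 6(a)

By (3.1), each power of $q$ in (1.5) has finitely many terms. The statements about the terms of order 0 and 1 follow from Lemma 3.1 and (3.3).

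For a vertex $x$ we have $I_q(x)=x/(1-qx)$, so $I_{-q}I_q(x)=x$. With $g_x(q)=(1-qx)^{-1}$ we also get
$$I_{-q}\big(g_x(q)\big)=g_x(-q)^{-1}.\tag{6.1}$$
For $\dim P\ge1$ put $P(q)=P+q^{|P|}$. In the notation of (1.2), we claim that
$$I_q\big(P(q)\big)=\sum_{\text{strings }G}q^{\operatorname{codim}G}\,g_{x_0}(q)\,G_1(-q)\,g_{x_1}(q)\cdots G_k(-q)\,g_{x_k}(q).\tag{6.2}$$

Regard the empty word as aligned, with excess $|P|$ and with every $\xi$ as a witness. A word $\mathbf F$ occurs in the summand of $G$ exactly when $G$ is the string of a witness of $\mathbf F$. By (3.1), its coefficient there is $(-1)^{n(G)}q^{\text{excess}}$, where $n(G)=\sum_{G_j\text{ omitted}}|G_j|$. So we must show that $\sum_G(-1)^{n(G)}=1$ for aligned $\mathbf F$.

The witnesses of $\mathbf F$, restricted to $W_P$, form a relatively open convex cone $C$. Indeed, $C$ is a linear image of a set defined by linear equations and strict linear inequalities. It is the disjoint union of the relatively open normal cones of the faces $G$ in question.

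The normal cone of $G$ has dimension $\operatorname{codim}G$, and $\operatorname{codim}G+n(G)$ is independent of $G$ by (3.1). The value $n(G)=0$ occurs, since (S3) lets us refine the omitted members into edges. So $\operatorname{codim}G+n(G)=\dim C$. Additivity of the compactly supported Euler characteristic gives $\sum_G(-1)^{\operatorname{codim}G}=(-1)^{\dim C}$. This proves (6.2).

Now apply $I_{-q}$ to (6.2). Use (6.1), and use (6.2) with $-q$ in place of $q$ for each $G_j$. By (S3), the result is a sum over pairs of faces $K\subset G$ of $\Sigma(P)$. If $K=(K_1,\dots,K_n)$ has intermediate vertices $y_1,\dots,y_{n-1}$, the pair contributes
$$(-1)^{\operatorname{codim}K-\operatorname{codim}G}\;q^{\operatorname{codim}K}\;K_1(q)\,g_{y_1}(-q)\cdots g_{y_{n-1}}(-q)\,K_n(q).$$
For a fixed proper face $K$, the sum over $G$ vanishes by Euler's relation. Only $K=G=(P)$ remains. So $I_{-q}I_q(P(q))=P(q)$. ∎

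### Proof of Theorem 6(b)

We recall the definitions of [AP]. A *chain* in a face $F$ is a tuple $(F_1,\dots,F_r)$ of faces of $F$ such that a directed edge path, possibly of length zero, leads from each $F_i^+$ to $F_{i+1}^-$. A polytope is *short* if, in each face $F$, every chain other than $(F)$ has positive excess.

The Poincaré–Hilbert endomorphism $f$ of their operad is (1.5) with chains in place of aligned tuples. They show that self-duality makes $f$ an involution after certain sign changes [AP, §1.2]. So the conjecture implies $f\circ f\equiv\mathrm{id}\pmod2$ for every short polytope.

Let $P$ be a pyramid with apex $x$ over the cube $[0,1]^3$. Let $v$ be the coordinate sum on the cube, with $v(x)=3/2$. It is nonconstant on edges. The proper faces of dimension at least 2 have the following images under $v$.

| Faces | Image under $v$ |
|---|---|
| triangles | $[0,\frac32]$, $[1,2]$ or $[\frac32,3]$ |
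| squares and square pyramids | $[0,2]$ or $[1,3]$ |
| the cube | $[0,3]$ |

*The polytope is short.* The members of a chain have images with disjoint interiors. So a chain has at most one member of dimension $\ge2$, unless it has exactly two, which are triangles with images $[0,\frac32]$ and $[\frac32,3]$.

In the first case, consider a chain in $F$ other than $(F)$. If it contains $F$, its other members are vertices and its excess is positive. If it does not, then $\sum|F_i|<|F|$. In the second case the two triangles together contain $\mathbf 0$, $x$ and $\mathbf 1=(1,1,1)$. So the ambient face is $P$, and the excess is at least $3-2=1$.

*The endomorphism is not an involution.* Let $y=(1,0,0)$ and $z=(0,1,1)$. Consider the chain
$$E_1=[\mathbf 0,y],\qquad E_2=[y,x],\qquad E_3=\operatorname{conv}(x,z,\mathbf 1),$$
which has excess 2 in $P$. The coefficient of $q^2E_1E_2E_3$ in $f(f(P))$ counts chains $(H_1,\dots,H_n)$ in $P$, together with a splitting of $(E_1,E_2,E_3)$ into $n$ consecutive blocks such that the $l$-th block lies in $H_l$.

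The images of the $E_i$ cover $[0,3]$, so each $H_l$ has the same image as its block. By the table:

* a block $(E_i)$ forces $H_l=E_i$;
* the block $(E_1,E_2)$ forces $H_l=\operatorname{conv}(\mathbf 0,y,x)$;
* the block $(E_2,E_3)$ is impossible, because the only face containing $y$, $z$ and $x$ is $P$, whose image is not $[1,3]$;
* the block $(E_1,E_2,E_3)$ forces $H_l=P$.

So exactly three chains contribute: $(E_1,E_2,E_3)$, $(\operatorname{conv}(\mathbf 0,y,x),E_3)$ and $(P)$. The coefficient is odd, and hence $f\circ f\not\equiv\mathrm{id}\pmod2$. ∎
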